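\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{cor}{Corollary}
\newtheorem{lem}{Lemma}
\newtheorem{defn}{Definition}

\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\1}{\mathbf{1}}
\newcommand{\ep}{\epsilon}
\newcommand{\HS}{\mathrm{HS}}
\newcommand{\norm}[1]{\left\Vert#1\right\Vert}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\per}{per}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\title[Wiener chaos of all orders]{Determinantal point processes: Wiener chaos of all orders for multivariate linear statistics}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
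We find the limiting distribution of the multivariate linear statistics of the determinantal point process of spherical harmonics on $S^d$ at every order of degeneracy. No invariance condition is imposed on the test function, and the Lebesgue exponent we require is sharp. From the third order on, the limit is in general a sum of several Wiener chaoses. The proof rests on an invariance principle for an arbitrary projection kernel of rank $N$: Wick products of the process can be replaced by multiple Wiener integrals with an error $O(N^{-1/2})$, uniformly in the kernel. The same method gives a Berry--Esseen bound of optimal order.
\end{abstract}

\section{Introduction}

Determinantal point processes describe the positions of free fermions and the eigenvalues of many random matrices. For independent samples, a U-statistic converges to a Wiener chaos whose order is the order of degeneracy of the test function. Feng, G\"otze and Yao \cite{FGY} proved analogs of the first two cases for the process of spherical harmonics, and suggested that a full chaos decomposition should exist. We establish this decomposition, and derive it from a Gaussian approximation that holds for all projection kernels.

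Let $\X$ be a standard Borel space with a $\sigma$-finite measure $dx$, and let $K(x,y)=\sum_{i=1}^N\varphi_i(x)\overline{\varphi_i(y)}$ be the kernel of an orthogonal projection of rank $N\ge1$ on $L^2(\X)$. The associated determinantal point process $\Phi=\{x_1,\dots,x_N\}$ has density $\det(K(x_i,x_j))/N!$. For a real function $f$ of $k$ variables, put
\[
Lf=\sum_{i_1,\dots,i_k\ \mathrm{distinct}}f(x_{i_1},\dots,x_{i_k}).
\]
Symmetrizing $f$ does not change $Lf$, so test functions are symmetric unless we say otherwise.

Let $\mu(dx)=N^{-1}K(x,x)dx$, and let $\Sigma$ be a covariance form with $0\le\Sigma(g,g)\le\norm g_{L^2(\mu)}^2$. If $G$ is the centered Gaussian field with covariance $\Sigma$, its multiple Wiener integrals $I_r$ are defined by
\begin{equation}\label{gauss}
\exp\big(G(g)-\tfrac12\Sigma(g,g)\big)=\sum_{r\ge0}\frac{I_r(g^{\otimes r})}{r!},
\end{equation}
together with linearity and continuity. Integrals of different orders are orthogonal, and $\E I_r(f)^2=r!\,\Sigma^{\otimes r}(f,f)\le r!\norm f^2_{L^2(\mu^r)}$; see \cite{JS}.

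We begin with the sphere $S^d$, $d\ge2$, where $dx$ will be the uniform \emph{probability} measure. Let $K_n$ be the projection onto the spherical harmonics of degree $n$, and write $L_n$ for $L$. The rank is $N\sim2n^{d-1}/(d-1)!$, and $\mu=dx$. Let $A$ be the Markov operator with kernel
\[
A(x,y)=\frac{c_d}{\sin^{d-1}\dist(x,y)},\qquad c_d=\frac1\pi\int_0^\pi\sin^{d-1}\theta\,d\theta .
\]
For a function $h$ of $r\ge2j$ variables, define
\[
\Tr^jh=\int h(\,\cdot\,,y_1,\dots,y_{2j})\prod_{i=1}^jA(y_{2i-1},y_{2i})\,dy_1\cdots dy_{2j}.
\]
A function is \emph{canonical} if its integral in each single variable vanishes. Every integrable $f$ has a unique Hoeffding decomposition
\[
f(x_1,\dots,x_k)=\sum_{S\subset\{1,\dots,k\}}f^{[|S|]}\big((x_i)_{i\in S}\big)
\]
with each $f^{[s]}$ canonical, and $f^{[s]}\in L^p$ if $f\in L^p$. The \emph{rank} of a nonconstant $f$ is the least $r\ge1$ with $f^{[r]}\ne0$.

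\begin{thm}\label{sphere}
Let $f$ be a function of $k$ variables on $S^d$, of rank $r$. Assume that $f\in L^2$ if $r\le2$, and that $f\in L^p$ for some $p>d$ if $r\ge3$. Then
\begin{equation}\label{limit}
\frac{L_nf-\E L_nf}{N^{k-r/2}}\xrightarrow{\mathrm d}
Y:=\binom kr\sum_{0\le j<r/2}\frac{(-1)^j\,r!}{2^j\,j!\,(r-2j)!}\,I_{r-2j}\big(\Tr^jf^{[r]}\big),
\end{equation}
where the Wiener integrals are those of $\Sigma(g,h)=\langle g,(1-A)h\rangle$. Moreover,
\begin{equation}\label{variance}
\lim_{n\to\infty}\frac{\Var(L_nf)}{N^{2k-r}}=\E Y^2\ge\binom kr^2r!\Big(\frac{d+1}{2d}\Big)^r\big\|f^{[r]}\big\|_2^2>0 .
\end{equation}
If $f$ is bounded, all moments converge in \eqref{limit}.

The condition $p>d$ is sharp: for every $r\ge3$ there is an $f\in L^d$ of rank $r=k$ for which the left side of \eqref{limit} is not tight.
\end{thm}

For bounded $f$ and $r=1$, this is Theorem 2 of \cite{FGY}. For $r=2$ the limit is $\binom k2\sum_iz_i(\chi_i-1)$, where the $\chi_i$ are independent chi-squared variables with one degree of freedom and the $z_i$ are the eigenvalues of $(1-A)^{1/2}f^{[2]}(1-A)^{1/2}$. Theorem 3 of \cite{FGY} covers the case where $f$ is bounded and $f^{[2]}(x,y)$ depends only on $\dist(x,y)$. Then $f^{[2]}$ commutes with $A$, and their operator $\widehat h$ is a multiple of $f^{[2]}(1-A)$.

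For $r\ge3$, the terms with $j\ge1$ have no counterpart for independent samples. For example, take $f=g^{\otimes r}$ with $g$ bounded, $\int g=0$ and $\int g^2=1$. Then $Y=H_r(\zeta)-\E H_r(\zeta)$, where $H_r$ is the standard Hermite polynomial but $\zeta$ is a centered Gaussian of variance $1-\langle g,Ag\rangle$. By \eqref{eig} below, $Y$ lies in a single chaos exactly when $g$ is odd.

We now return to an arbitrary projection kernel. Its normalized covariance is
\begin{equation}\label{cov}
\Sigma(g,h)=\frac{\operatorname{Cov}(Lg,Lh)}N=\int gh\,d\mu-\frac1N\iint g(x)h(y)|K(x,y)|^2dxdy .
\end{equation}
We also regard $\Sigma$ as a signed measure on $\X^2$, of total variation at most $2$. For $f\in L^2(\mu^r)$, define the \emph{Wick product}
\begin{equation}\label{wick}
W_r(f)=N^{-r/2}\sum_{j=0}^r(-1)^j\binom rjL\Big(\int f(\,\cdot\,,y_1,\dots,y_j)\per\big(K(y_a,y_b)\big)dy\Big),
\end{equation}
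where $\per$ is the permanent, and $L$ acts as the identity on functions of no variables. Every multivariate linear statistic is an explicit sum of Wick products:
\begin{equation}\label{decomp}
\begin{gathered}
Lf=\sum_{r=0}^k\binom krN^{r/2}\,W_r(T_{k-r}f),\\
T_jf:=\int f(\,\cdot\,,y_1,\dots,y_j)\det\big(K(y_a,y_b)\big)dy .
\end{gathered}
\end{equation}

\begin{thm}\label{inv}
Let $K$ be any projection kernel of rank $N$, and let $f_r$, $0\le r\le k$, be functions of $r$ variables with $|f_r|\le1$. Put $F=\sum_rW_r(f_r)$ and $Y=\sum_rI_r(f_r)$, with $\Sigma$ as in \eqref{cov}. Then for all $\phi\in C^3(\mathbb R)$ and all integers $m\ge1$,
\[
|\E\phi(F)-\E\phi(Y)|\le\frac{C_k}{\sqrt N}\max_{1\le i\le3}\big\|\phi^{(i)}\big\|_\infty,\qquad
|\E F^m-\E Y^m|\le\frac{C_{k,m}}{\sqrt N}.
\]
The constants do not depend on $\X$ or $K$.
\end{thm}

The rate cannot be improved. If $K$ is a direct sum of $N$ rank one projections, then $W_1(f_1)$ can be a centered binomial variable with parameter $1/3$, divided by $\sqrt N$. In that case $|\E\sin F-\E\sin Y|$ is of order $N^{-1/2}$. Section \ref{ext} extends the theorem to all Hermitian trace class kernels.

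\begin{cor}\label{DM}
Let $K_n$ be projection kernels of ranks tending to infinity, all with the same $\mu$. Suppose that their covariances satisfy $\Sigma_n(g,h)\to\Sigma(g,h)$ for all bounded $g,h$. Then for all $f_r\in L^2(\mu^r)$, the sum $\sum_{r\le k}W_r(f_r)$ converges to $\sum_{r\le k}I_r(f_r)$ in distribution, together with its second moment.
\end{cor}

In the nondegenerate case we also obtain the optimal rate in the Kolmogorov distance.

\begin{thm}\label{BE}
Let $K$ be any projection kernel of rank $N$, and let $f$ be a bounded function of $k$ variables with $\Var(Lf)>0$. If $\xi$ is a standard Gaussian variable, then
\[
\sup_z\Big|\P\Big(\frac{Lf-\E Lf}{\sqrt{\Var(Lf)}}\le z\Big)-\P(\xi\le z)\Big|\le C_k\frac{\norm f_\infty^3N^{3k-2}}{\Var(Lf)^{3/2}} .
\]
\end{thm}

By \eqref{variance}, the bound is $O(N^{-1/2})$ for every bounded $f$ of rank one on $S^d$. This order is attained by nonconstant indicator functions of one variable, since an integer valued variable of variance $O(N)$ has an atom of mass at least $cN^{-1/2}$.

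For independent samples, the chaos limits are due to Rubin and Vitale \cite{RV} and to Dynkin and Mandelbaum \cite{DM}. The invariance principle goes back to Rotar' \cite{Ro} (see also \cite{MOO}), and the optimal Berry--Esseen bound to Callaert and Janssen \cite{CJ}.

For determinantal processes, Soshnikov \cite{AS} proved a general central limit theorem for $k=1$, and near-optimal rates for linear statistics appear in \cite{DGTT}. Central limit theorems for local multivariate statistics are proved in \cite{BYY}, and Wasserstein rates in \cite{CXY}. Both assume fast decay of dependence, which fails for spherical harmonics. Pair statistics of circular ensembles and the Green energy of Bergman processes are treated in \cite{ASS} and \cite{Wu}. The closest earlier work is \cite{FGY}. We know of no earlier result for $r\ge3$ on the sphere, and of no invariance principle for general kernels.

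Our results concern fluctuations on the scale of independent samples. For ensembles such as CUE, GUE and Ginibre, the covariance \eqref{cov} of a fixed continuous function tends to zero. Theorem \ref{inv} remains valid there, but it does not describe the smaller fluctuations studied in \cite{ASS,Wu}, and we do not treat them.

The method of cumulants used in \cite{FGY} is not enough here, because a chaos of order three or more need not be determined by its moments. We use Stein's method instead, in the interpolation form familiar from Gaussian analysis \cite{NP}. The role of the Ornstein--Uhlenbeck operator is played by the operator that counts the particles excited out of the Slater determinant.

Several ingredients are borrowed. The expansion in excitations is Thouless' formula \cite{Th}, and the idea that particle-hole pairs behave like bosons is classical in many-body theory (see \cite{BN}). Our Wick products are a version of Appell polynomials \cite{AT}, and our closed diagrams are essentially the graphs of \cite[Section 2]{FGY}. The kernel-independent gain of $N^{-1/2}$ comes from Lemma \ref{diagram}.

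\medskip
\emph{Notation.} Constants $C$ depend only on the numbers of variables and factors involved. In Sections \ref{sph} and \ref{pf1} they may also depend on $d$, $p$ and the test function. We write $Q=1-K$, and identify a function with the operator of multiplication by it. The Hilbert--Schmidt norm is $\norm{\cdot}_{\HS}$.

\section{A graphical representation of Wick products}

In this section $K$ is an arbitrary projection kernel of rank $N$. Fix a finite measurable partition of $\X$. A \emph{step function} is a real function that is constant on products of its cells. The symmetric step functions of $r$ variables are spanned by the powers $g^{\otimes r}$. Multilinear identities can therefore be checked on generating functions, which are analytic in the finitely many values of $g$ near $0$.

Let
\[
Z(g)=\E\prod_j(1+g(x_j))=\det(1+KgK),\qquad\log Z(g)=\sum_{c\ge1}\frac{(-1)^{c-1}}c\tr(Kg)^c .
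\]
Exponentiate $\pm\log Z$ and collect cycles into permutations. The part of degree $j$ of $Z(g)$ is $\frac1{j!}\int g^{\otimes j}\det(K(y_a,y_b))dy$, and that of $1/Z(g)$ is $\frac{(-1)^j}{j!}\int g^{\otimes j}\per(K(y_a,y_b))dy$. Hence
\begin{equation}\label{gen}
e(g):=\frac{\prod_j(1+g(x_j))}{Z(g)}=\sum_{r\ge0}\frac{N^{r/2}}{r!}W_r(g^{\otimes r}).
\end{equation}
This gives $\E W_r(f)=0$ for $r\ge1$, and multiplication by $Z(g)$ gives \eqref{decomp}. Both identities extend from step functions to $L^2$. Indeed, $|K(x,y)|^2\le K(x,x)K(y,y)$, so for fixed $K$ the maps $L$, $T_j$ and $W_r$ are continuous on $L^2(\mu^k)$ and $L^2(\mu^r)$.

Formulas \eqref{wick}, \eqref{decomp} and \eqref{gen} make sense on any finite configuration, counted with multiplicity. For a function $F$ of the configuration, put
\[
\nabla_xF=F(\Phi\cup x)-F(\Phi),\qquad\delta_jF=F(\Phi)-F(\Phi\setminus x_j).
\]
Since $\nabla_xe(g)=g(x)e(g)$, we have
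\begin{equation}\label{grad}
\nabla_xW_r(f)=rN^{-1/2}W_{r-1}(f(x,\cdot)).
\end{equation}

Let $\Omega=(N!)^{-1/2}\det(\varphi_i(x_j))\in L^2(\X^N)$, so that $\E[FF']=\langle F\Omega,F'\Omega\rangle$ for real $F,F'$. Let $Q_j$ denote $Q$ acting on the $j$-th variable. Then $Q_j\Omega=0$. Define
\[
\cN=\sum_{j=1}^NQ_j .
\]
For an operator $M$ on $L^2(\X^\ell)$, put $\Lambda_\ell(M)=\sum_{|I|=\ell}M_I\Omega$, where $M_I$ acts on the variables indexed by $I\subset\{1,\dots,N\}$, taken in increasing order.

\begin{lem}\label{thouless}
Let $B$ be a bounded operator whose compression $B_K=KBK$ is invertible on the range of $K$, and let $S=QBKB_K^{-1}K$. Then
\begin{equation}\label{thou}
B^{\otimes N}\Omega=\det(B_K)\sum_{\ell\ge0}\Lambda_\ell(S^{\otimes\ell}).
\end{equation}
If $M=Q^{\otimes\ell}MK^{\otimes\ell}$, then $\cN\Lambda_\ell(M)=\ell\Lambda_\ell(M)$ and $\norm{\Lambda_\ell(M)}\le\norm M_{\HS}$.
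\end{lem}

\begin{proof}
We have $BK=(1+S)B_K$ and $B_K^{\otimes N}\Omega=\det(B_K)\Omega$. Expanding $(1+S)^{\otimes N}$ gives \eqref{thou}.

The vector $M_I\Omega$ is fixed by $Q_j$ for $j\in I$, and annihilated by $Q_j$ for $j\notin I$. This gives the eigenvalue of $\cN$, and shows that the vectors $M_I\Omega$ are orthogonal. The $\ell$-particle density matrix of $\Omega$ is $\binom N\ell^{-1}\Pi$, where $\Pi$ is the projection onto the $\ell$-th exterior power of the range of $K$. Thus $\norm{\Lambda_\ell(M)}^2=\tr(M^*M\Pi)\le\norm M_{\HS}^2$.
\end{proof}

We will expand \eqref{thou} in powers of step functions $g_1,\dots,g_m$.

\begin{defn}
Let $u_1,\dots,u_c$ be nonconstant monomials in $g_1,\dots,g_m$. The number $\tr(Ku_1Ku_2\cdots Ku_c)$ is a \emph{closed word}, and the operator $Qu_1Ku_2\cdots Ku_cK$ is an \emph{open word}. The $c$ integration variables at which the $u_l$ are evaluated are the \emph{sites} of the word. Each factor $g_i$ is a \emph{leg} of \emph{color} $i$. A \emph{diagram} is a product of closed words, multiplied by a tensor product of $\ell\ge0$ open words.
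\end{defn}

Suppose that a diagram $D$ has $r_i$ legs of color $i$, and that $f_i$ is a step function of $r_i$ variables. We define $D(f_1,\dots,f_m)$ by writing $D$ as an integral over its sites, and replacing the product of the legs of color $i$ by $f_i$ evaluated at their sites. This is the polarization of $D$. It is an operator on $L^2(\X^\ell)$, or a number if $\ell=0$.

\begin{defn}
A diagram is \emph{admissible} if each closed word has at least two legs. An admissible diagram is \emph{small} if it contains either an open word with at least two legs, or a closed word with at least three legs, not all of the same color.
\end{defn}

We will use \eqref{thou} with $B$ equal to $\prod_i(1+g_i)$, or a perturbation of this product by $sg_1\cdots g_m$ or $sg_1Qg_2=s(g_1g_2-g_1Kg_2)$. The logarithmic and Neumann series then express $\log\det B_K$ as a series of closed words, and $S$ as a series of open words. The coefficients do not depend on $K$, and only finitely many words have a given number of legs.

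For $B=\prod_i(1+g_i)$ and $\cZ=\prod_iZ(g_i)$, the words of a single color cancel in the following quotient:
\begin{equation}\label{logdet}
\log\frac{\det B_K}{\cZ}=N\sum_{i<i'}\Sigma(g_i,g_{i'})+\mathcal R .
\end{equation}
Here $\mathcal R$ is a series of closed words, each with at least three legs and at least two colors. We have used
\begin{equation}\label{twolegs}
N\Sigma(g,h)=\tr(Kgh)-\tr(KgKh)=\tr(KgQh).
\end{equation}

\section{Properties of the kernel}

The kernel remains arbitrary until Section \ref{sph}.

\subsection{Integral estimates}

\begin{lem}\label{diagram}
Let $D$ be an admissible diagram with $J$ legs, and let $|f_i|\le1$. Then $\norm{D(f_1,\dots,f_m)}_{\HS}\le N^{J/2}$. If $D$ is small, the bound improves to $N^{(J-1)/2}$.
\end{lem}

\begin{proof}
Let $\widetilde K$ be the operator with kernel $|K(x,y)|$, so that $\|\widetilde K\|_{\HS}=N^{1/2}$. For a closed word with $c$ sites,
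\begin{equation}\label{closed}
\int|K(y_1,y_2)\cdots K(y_c,y_1)|\,dy\le N^{\max(c,2)/2}.
\end{equation}
From each open word remove the initial $Q$, and also the final $K$ if $c\ge2$. These are projections acting outside the integral, so removing them cannot decrease the Hilbert--Schmidt norm. The kernel that remains is dominated by that of $\widetilde K^{\max(c-1,1)}$, whose Hilbert--Schmidt norm is at most $N^{\max(c-1,1)/2}$.

Now bound each $f_i$ by $1$. A word with $j$ legs has $c\le j$ sites, and so contributes at most $N^{j/2}$. It contributes at most $N^{(j-1)/2}$ if it is open with $j\ge2$, or closed with $j\ge3$ and $c<j$.

It remains to gain $N^{-1/2}$ from a closed word with $c=j\ge3$ and at least two colors. Each site carries one leg, and two neighboring sites, say $y_1$ and $y_2$, carry different colors. Fix all other variables of the diagram. The product of the $f_i$ then has the form $u(y_1)v(y_2)$ with $|u|,|v|\le1$. Put $\kappa(y)=K(y,y)^{1/2}=\norm{K(\cdot,y)}_2$. Since $K$ has operator norm one,
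\[
\Big|\iint K(y_c,y_1)u(y_1)K(y_1,y_2)v(y_2)K(y_2,y_3)\,dy_1dy_2\Big|\le\kappa(y_c)\kappa(y_3).
\]
Take absolute values in the remaining variables. The word then contributes at most $\langle\kappa,\widetilde K^{c-3}\kappa\rangle\le N\cdot N^{(c-3)/2}=N^{(j-1)/2}$.
\end{proof}

\begin{lem}\label{L2}
For all $f\in L^2(\mu^r)$, we have $\E W_r(f)^2\le C\norm f^2_{L^2(\mu^r)}$.
\end{lem}

\begin{proof}
We may assume that $f$ is a step function. Since $\E[e(g_1)e(g_2)]=\det(B_K)/\cZ$, formula \eqref{logdet} expresses $N^r\E W_r(f)^2$ as a fixed linear combination of terms $D(f,f)$. In each of them every word is closed and contains both colors, and no site carries the same color twice.

Put $q(x,y)=|K(x,y)|/(\kappa(x)\kappa(y))$ and $\nu=N\mu$. Then $q\le1$ and $\int q(x,y)^2\nu(dy)=1$. The absolute value of the product of kernels in $D$ is the product of $q$ over the edges of the cycles, with each site integrated against $\nu$.

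Orient the cycles. For $i=1,2$, let $w_i$ be the product of $q$ over the edges that enter a site without color $i$. These two sets of edges are disjoint. Bound the other edges by $1$, and let $y^{(i)}$ denote the $r$ sites with color $i$. By the Cauchy--Schwarz inequality,
\[
|D(f,f)|\le\prod_{i=1}^2\Big(\int f(y^{(i)})^2w_i^2\prod_{\text{sites}}d\nu\Big)^{1/2}.
\]
The sites without color $i$ form paths, each preceded by a site with color $i$. Integrating each path from its last site backwards gives $1$. Hence $|D(f,f)|\le N^r\norm f^2_{L^2(\mu^r)}$.
\end{proof}

\subsection{Integration by parts}
For real functions $F,F'$ of the configuration, define
\begin{align*}
\Gamma(F,F')&=N\iint\nabla_xF\,\nabla_yF'\;\Sigma(dx,dy),\\
R(F,F')&=\sum_j(\delta_jF)\,Q_j\big[(\delta_jF')\Omega\big]-\Gamma(F,F')\Omega .
\end{align*}

\begin{lem}\label{key}
Let $F_i=W_{r_i}(f_i)$, $1\le i\le m$, where the $f_i$ are step functions with $|f_i|\le1$. Then
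\begin{enumerate}
\item $\big|\E\prod_iF_i-\E\prod_iI_{r_i}(f_i)\big|\le CN^{-1/2}$, and in particular $|\E\prod_iF_i|\le C$;
\item $\norm{(\cN-r_1)F_1\Omega}\le CN^{-1/2}$;
\item $\norm{R(F_1,F_2)}\le CN^{-1/2}$;
\item $\big|\sum_j\E\prod_i\delta_jF_i\big|\le CN^{1-m/2}$ if $m\ge2$.
\end{enumerate}
\end{lem}

\begin{proof}
In each case we replace $F_i$ by $e(g_i)$, take the part of degree $r_i$ in $g_i$, and polarize. By \eqref{gen}, the result has to be divided by $N^{J/2}$, where $J=\sum r_i$ is the number of legs. By Lemmas \ref{thouless} and \ref{diagram}, each small diagram then contributes $O(N^{-1/2})$. Let $B=\prod_i(1+g_i)$, the product being over the colors involved.

(1) We have $\E\prod_ie(g_i)=\det(B_K)/\cZ$. By \eqref{gauss}, the function $\exp(N\sum_{i<i'}\Sigma(g_i,g_{i'}))$ generates the Gaussian moments. These are bounded by $C$, because $\Sigma$ has total variation at most $2$. By \eqref{logdet}, all other diagrams are small.

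(2) With one color, $\det B_K=Z(g_1)$, so $e(g_1)\Omega=\sum_\ell\Lambda_\ell(S^{\otimes\ell})$. In degree $r_1$ only $\ell\le r_1$ occurs, and $\cN-r_1$ annihilates the term $\ell=r_1$. If $\ell<r_1$, some open word has at least two legs, so the diagram is small.

(3) Let $B(s)=B+sg_1Qg_2$, and let $S(s)$ be the corresponding operator of Lemma \ref{thouless}. Since $\delta_je(g)=Z(g)^{-1}g(x_j)\prod_{l\ne j}(1+g(x_l))$, we have
\[
\sum_j(\delta_je(g_1))\,Q_j\big[(\delta_je(g_2))\Omega\big]=\cZ^{-1}\partial_sB(s)^{\otimes N}\Omega\big|_{s=0}.
\]
Also $\Gamma(e(g_1),e(g_2))\Omega=N\Sigma(g_1,g_2)\cZ^{-1}B^{\otimes N}\Omega$. Differentiating \eqref{thou} gives
\[
R(e(g_1),e(g_2))=\frac{\det B_K}\cZ\sum_\ell\Lambda_\ell\Big(\tau S^{\otimes\ell}+\partial_sS(s)^{\otimes\ell}\big|_{s=0}\Big),
\]
where $\tau=\tr(B_K^{-1}Kg_1Qg_2K)-N\Sigma(g_1,g_2)$. By \eqref{twolegs}, $\tau$ is a series of closed words with at least three legs and both colors. Every open word in $S'(0)$ has at least two legs. The prefactor contributes only closed words with at least two legs, by \eqref{logdet}. So every diagram is small.

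(4) Differentiating $\det(B+sg_1\cdots g_m)_K$ in the same way gives
\[
\sum_j\E\prod_i\delta_je(g_i)=\frac{\det B_K}\cZ\,\tr\big(B_K^{-1}Kg_1\cdots g_mK\big).
\]
A word in the last trace with $c$ sites has $j\ge c+m-1$ legs. By \eqref{closed}, it contributes at most $N^{(c+1)/2}\le N^{j/2+1-m/2}$. The remaining words are bounded as in Lemma \ref{diagram}.
\end{proof}

\begin{lem}\label{ibp}
Let $F$ be a finite sum of Wick products of step functions, and let $\psi\in C^1(\mathbb R)$. Put $\rho_j=\psi(F)-\psi(F-\delta_jF)-\psi'(F)\delta_jF$. Then
\begin{multline*}
\langle\psi(F)\Omega,\cN F\Omega\rangle=\E\big[\psi'(F)\Gamma(F,F)\big]+\langle\psi'(F)\Omega,R(F,F)\rangle\\
+\sum_j\big\langle\rho_j\Omega,Q_j[(\delta_jF)\Omega]\big\rangle .
\end{multline*}
\end{lem}

\begin{proof}
Functions of $F-\delta_jF$ do not depend on $x_j$, so they commute with $Q_j$. Since $Q_j\Omega=0$ and $Q_j$ is self-adjoint,
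\[
\langle\psi(F)\Omega,Q_jF\Omega\rangle=\big\langle(\psi(F)-\psi(F-\delta_jF))\Omega,\;Q_j[(\delta_jF)\Omega]\big\rangle .
\]
Write the difference as $\psi'(F)\delta_jF+\rho_j$ and sum over $j$.
\end{proof}

\subsection{The spectral projection kernel}\label{sph}
On $S^d$ we have $K_n(x,y)=NP_n(x\cdot y)$, where $P_n$ is the Gegenbauer polynomial normalized by $P_n(1)=1$, and $|P_n|\le1$; see \cite{AH}. The kernel $A_n=K_n^2/N$ is therefore a Markov kernel with $A_n\le N$. We use two consequences of Hilb's asymptotics, proved in \cite[Section 3.1 and Lemma 2]{FGY}:
\begin{equation}\label{weak}
A_n\le CA,\qquad\iint hA_n\to\iint hA\quad\text{for all bounded }h(x,y).
\end{equation}
In particular, Corollary \ref{DM} applies with $\Sigma(g,h)=\langle g,(1-A)h\rangle$. Note also that $\int A(x,y)^qdy$ is a finite constant when $q<d/(d-1)$.

By the Funk--Hecke formula, $A$ acts on the harmonics of degree $l$ as multiplication by $\alpha_l=\pi^{-1}\int_0^\pi P_l(\cos\theta)d\theta$. The cosine expansion of the Gegenbauer polynomials \cite[Section 4.9]{So} gives $\alpha_l=0$ for odd $l$, and
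\begin{equation}\label{eig}
\alpha_{2m}=\prod_{i=0}^{m-1}\frac{(2i+1)(2i+d-1)}{(2i+2)(2i+d)} .
\end{equation}
Thus $0\le\alpha_l\le\alpha_2=(d-1)/(2d)$ for $l\ge1$.

\begin{lem}\label{traces}
Let $h$ be a canonical function of $s$ variables, and let $0\le j\le s$.
\begin{enumerate}
\item If $h\in L^p$ with $p>d$, then $N^{-j/2}T_jh$ converges in $L^2$. The limit is $(-1)^{j/2}(j-1)!!\Tr^{j/2}h$ for even $j$, and $0$ for odd $j$. Also $\|N^{-j/2}T_jh\|_\infty\le j!\norm h_\infty$.
\item If $h\in L^2$, then $T_1h=0$, and $\norm{T_jh}_2=o(N^{3j/4})$ for $j\ge2$.
\end{enumerate}
\end{lem}

\begin{proof}
Expand the determinant in $T_j$. Permutations with a fixed point contribute nothing, because $K_n(x,x)=N$ and $h$ is canonical. Hence $N^{-j/2}T_jh=\sum_\pi\sgn(\pi)U_\pi h$, summed over the permutations without fixed points. Here $U_\pi$ integrates the variables of each $c$-cycle of $\pi$ against
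\[
w_c(y_1,\dots,y_c)=N^{-c/2}K_n(y_1,y_2)\cdots K_n(y_c,y_1).
\]
We regard $U_\pi$ as an operator on all functions of $s$ variables, symmetric or not. By the inequality of arithmetic and geometric means,
\begin{equation}\label{amgm}
|w_c|\le\tfrac12A_n(y_c,y_1)+\tfrac12A_n(y_1,y_2)\cdots A_n(y_{c-1},y_c).
\end{equation}
In particular $\norm{w_c}_1\le1$, which gives the bound for bounded $h$.

(1) We may take $p<\infty$. The conjugate exponent $q$ is less than $d/(d-1)$, so \eqref{weak} and \eqref{amgm} give $\norm{w_c}_q\le C$. By H\"older's inequality, the operators $U_\pi$ are uniformly bounded on $L^p$, and $\Tr^{j/2}$ is bounded too. It therefore suffices to find the limit of $U_\pi$ on tensor products of bounded functions, whose span is dense. For $c=2$ we have $w_2=A_n$, and \eqref{weak} applies. For $c\ge3$,
\[
\Big|\int w_c\,g_1\otimes\dots\otimes g_c\Big|=N^{-c/2}\,|\tr(K_ng_1\cdots K_ng_c)|\le N^{1-c/2}\prod_i\norm{g_i}_\infty\to0 .
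\]
Only products of disjoint transpositions survive. For even $j$ there are $(j-1)!!$ of them, each of sign $(-1)^{j/2}$. The convergence holds in $L^p$, hence in $L^2$.

(2) Bounding one factor $A_n$ by $N$ gives $\norm{w_c}_2^2\le N\le N^{c/2}$. So the operators $N^{-j/4}U_\pi$ are uniformly bounded on $L^2$. They tend to zero on bounded functions, and hence on all of $L^2$.
\end{proof}

\section{Proof of Theorem \ref{sphere}}\label{pf1}

We use Corollary \ref{DM}, which is proved in Section \ref{pf2} independently of this section.

\subsection{The limiting distribution}
The process has exactly $N$ points, so for $N\ge k$,
\[
L_nf=\sum_{s=0}^k\binom ks\frac{(N-s)!}{(N-k)!}L_nf^{[s]} .
\]
Let $X_n$ be the left side of \eqref{limit}. Applying \eqref{decomp} to each $f^{[s]}$, we get
\begin{equation}\label{Xn}
X_n=\sum_{s=r}^k\sum_{j=0}^{s-1}c_{n,s}\binom ks\binom sjN^{(r-s)/2}\,W_{s-j}\big(N^{-j/2}T_jf^{[s]}\big),
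\end{equation}
where $c_{n,s}=N^{s-k}(N-s)!/(N-k)!\to1$. We claim that
\begin{equation}\label{Xn2}
X_n-\binom kr\sum_{0\le j<r/2}(-1)^j\binom r{2j}(2j-1)!!\;W_{r-2j}\big(\Tr^jf^{[r]}\big)\to0\quad\text{in }L^2 .
\end{equation}

If $f\in L^p$ with $p>d$, this follows from Lemmas \ref{L2} and \ref{traces}(1). The terms with $s>r$ tend to zero, and in the terms with $s=r$ the arguments of $W$ may be replaced by their limits.

Suppose now that $r\le2$ and $f\in L^2$. The terms of \eqref{Xn} with $j=1$ vanish. Those with $j=0$ and $s>r$ have norm $O(N^{-1/2})$. A term with $j\ge2$ has $s\ge3$, and by Lemmas \ref{L2} and \ref{traces}(2) its norm is $o(N^{(r-s)/2+j/4})$. This tends to zero, since
\[
\frac{r-s}2+\frac j4\le\frac{2-s}2+\frac{s-1}4=\frac{3-s}4\le0 .
\]
Only the term $s=r$, $j=0$ is left, which proves \eqref{Xn2}.

Corollary \ref{DM} now gives \eqref{limit} and the convergence of the variance. By \eqref{eig}, $1-A\ge(d+1)/(2d)$ on functions of mean zero. Since $f^{[r]}$ is canonical, the term $j=0$ of $Y$ gives the lower bound in \eqref{variance}.

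If $f$ is bounded, the arguments of $W$ in \eqref{Xn} are uniformly bounded, by Lemma \ref{traces}(1). By Theorem \ref{inv}, every moment of $X_n$ is then bounded in $n$, and so all moments converge.

\subsection{Sharpness of the exponent}
Let $r\ge3$. Put $u_0(\theta)=1/(\theta\log(2\pi/\theta))$, and let $u(x,y)$ be $u_0(\dist(x,y))$ minus its mean. Then $u$ is canonical, and $u\in L^d\subset L^2$ because $d\ge2$. On the other hand $\int_0^\pi u_0(\theta)d\theta=\infty$. Applying \eqref{weak} to the truncations of $u$ from above gives
\[
\tau_n:=\iint uA_n\to\infty .
\]

Take a bounded $g\ne0$ of mean zero, and let $f$ be the symmetrization of $f_*=u\otimes g^{\otimes(r-2)}$. By \eqref{decomp},
\[
N^{-r/2}L_nf=\sum_{S\subset\{1,\dots,r\}}\ \sum_\pi\sgn(\pi)\,W_{r-|S|}(U_\pi f_*).
\]
Here $\pi$ runs over the permutations of $S$ without fixed points, $U_\pi$ acts on the variables in $S$, and the argument of $W$ is symmetrized. The terms in which $(1\,2)$ is a cycle of $\pi$ add up to $-\tau_nN^{-(r-2)/2}L_n(g^{\otimes(r-2)})$. We show that $\norm{U_\pi f_*}_2\le C$ for all other terms.

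Suppose first that $1$ and $2$ do not lie in a common cycle. By \eqref{amgm}, the integral of $|w_c|$ over all variables but one is at most $1$. Hence $\norm{U_\pi f_*}_2\le C\norm u_2$.

Suppose next that they lie in a common cycle of length $c\ge3$. That cycle contributes the factor $N^{-c/2}\iint u(x,y)M(x,y)M'(y,x)\,dxdy$, where $M$ and $M'$ are kernels of operators of the form $K_n(gK_n)^l$ with $l\ge0$. We have $|M|\le CN$ and $\norm{M'}_{\HS}\le CN^{1/2}$. So the factor is at most $CN^{(3-c)/2}\norm u_2\le C$.

By Lemma \ref{L2}, it follows that $X_n=-\tau_nX_n'+V_n$, where $V_n$ is bounded in $L^2$ and $X_n'$ is the left side of \eqref{limit} for $g^{\otimes(r-2)}$. We have already shown that $X_n'$ converges in distribution to a variable of positive variance. Hence $X_n$ is not tight. In particular $f\ne0$, and since $f$ is canonical, its rank is $r$. \qed

\section{Proof of Theorem \ref{inv}}\label{pf2}

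\subsection{Projection kernels}
Choose an increasing sequence of finite partitions that generates the $\sigma$-field of $\X$. The conditional expectations of $f_r$ with respect to the product partitions are symmetric step functions bounded by $1$, and they converge to $f_r$ almost everywhere for $\mu^r$. For fixed $K$, the corresponding variables $F$ and $Y$ converge in every $L^m$, by dominated convergence and Gaussian hypercontractivity respectively. We may thus assume that the $f_r$ are step functions. The bound on the moments is then Lemma \ref{key}(1).

For the first bound, assume $\max_{1\le i\le3}\|\phi^{(i)}\|_\infty\le1$, and take $G$ independent of $\Phi$. For $a+b\le k$ and $0\le t\le1$, put
\begin{gather*}
h_{ab}(x_1,\dots,x_a)=I_b\big(f_{a+b}(x_1,\dots,x_a,\cdot)\big),\\
F_t^{ab}=\binom{a+b}at^{a/2}(1-t)^{b/2}\,W_a(h_{ab}),\qquad F_t=\sum_{a,b}F_t^{ab}.
\end{gather*}
Then $F_1=F$ and $F_0=Y$. Let $F_t'=\sum aF_t^{ab}$ and $F_t''=\sum bF_t^{ab}$. For $0<t<1$,
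\begin{equation}\label{deriv}
\frac d{dt}\E\phi(F_t)=\frac{\E[\phi'(F_t)F_t']}{2t}-\frac{\E[\phi'(F_t)F_t'']}{2(1-t)} .
\end{equation}

We treat the second term first. The $F_t^{ab}$ are polynomials in the finitely many variables $G(\1_E)$, where $E$ is a cell. For $x\in E$, let $\partial_x$ be the derivative in $G(\1_E)$. By \eqref{gauss}, $\partial_xI_b(f)=bI_{b-1}(f(x,\cdot))$. Combining this with \eqref{grad} and the identity $a\binom{a+b}a=(b+1)\binom{a+b}{a-1}$, we obtain
\[
(1-t)^{-1/2}\,\partial_xF_t=(N/t)^{1/2}\,\nabla_xF_t .
\]
The Ornstein--Uhlenbeck number operator of $G$ maps $F_t$ to $F_t''$. Gaussian integration by parts therefore gives
\begin{equation}\label{gibp}
\begin{split}
\E[\phi'(F_t)F_t'']&=\E\Big[\phi''(F_t)\iint\partial_xF_t\,\partial_yF_t\;\Sigma(dx,dy)\Big]\\
&=\frac{1-t}t\,\E\big[\phi''(F_t)\Gamma(F_t,F_t)\big].
\end{split}
\end{equation}

For the first term we condition on $G$. The random step functions $h_{ab}$ are not uniformly bounded, so we apply Lemma \ref{key} through the following observation. Let $\Theta$ be an $m$-linear form on step functions with $|\Theta(h_1,\dots,h_m)|\le\theta\prod_i\norm{h_i}_\infty$. By Wick's formula, $\E_G\Theta(h_{a_1b_1},\dots,h_{a_mb_m})$ is a sum, over pairings of the variables in $z_1,\dots,z_m$, of integrals of
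\[
\Theta\big(f_{a_1+b_1}(\cdot,z_1),\dots,f_{a_m+b_m}(\cdot,z_m)\big)
\]
against products of copies of $\Sigma$. Its absolute value is thus at most $C\theta$.

The squared norms in parts (2) and (3) of Lemma \ref{key} come from a bilinear and a quadrilinear form, each with $\theta=C/N$. Part (4) is already a bound on a multilinear form. The terms $F_t^{0b}$ do not contribute to any of these quantities, and all other terms carry a factor $\sqrt t$. Hence
\begin{gather*}
\E_G\norm{\cN F_t\Omega-F_t'\Omega}^2\le\frac{Ct}N,\qquad\E_G\norm{R(F_t,F_t)}^2\le\frac{Ct^2}N,\\
\sum_j\E(\delta_jF_t)^2\le Ct,\qquad\sum_j\E(\delta_jF_t)^4\le\frac{Ct^2}N .
\end{gather*}

Apply Lemma \ref{ibp} to $F_t$ with $\psi=\phi'$, and average over $G$. Since $|\rho_j|\le(\delta_jF_t)^2$ and $\norm{Q_j}\le1$, the last term in that lemma contributes at most
\[
\Big(\sum_j\E(\delta_jF_t)^4\Big)^{1/2}\Big(\sum_j\E(\delta_jF_t)^2\Big)^{1/2}\le Ct^{3/2}N^{-1/2}.
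\]
We conclude that
\[
\big|\E[\phi'(F_t)F_t']-\E[\phi''(F_t)\Gamma(F_t,F_t)]\big|\le C\sqrt{t/N}.
\]
Together with \eqref{gibp}, this shows that \eqref{deriv} is at most $C/\sqrt{tN}$ in absolute value. Integrating over $0<t<1$ proves Theorem \ref{inv}. \qed

\begin{proof}[Proof of Corollary \ref{DM}]
If the $f_r$ are step functions, $\sum I_r(f_r)$ is a polynomial in a finite Gaussian vector, with coefficients that are polynomials in its covariance. Its law and moments depend continuously on that covariance, so the claim follows from Theorem \ref{inv}. Step functions are dense in $L^2(\mu^r)$. By Lemma \ref{L2} and the bound $\E I_r(f)^2\le r!\norm f_2^2$, the error made in approximating by them is small in $L^2$, uniformly in $n$.
\end{proof}

\subsection{Trace class kernels}\label{ext}
Theorem \ref{inv} also holds for every Hermitian trace class kernel $0\le K\le1$ with $N:=\tr K>1$, where $W_r$ and $\Sigma$ are still defined by \eqref{wick} and \eqref{cov}.

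The reduction to step functions is unchanged, because the number of points has all moments. After this reduction, $F$ is a polynomial in the numbers of points in the cells. Their generating function $\det(1+gK)$ is entire in the values of $g$. This function, the coefficients of the polynomial and $\Sigma$ all converge when the spectral decomposition of $K$ is truncated at a rank tending to infinity. We may therefore assume that $K(x,y)=\sum_{i=1}^M\lambda_i\varphi_i(x)\overline{\varphi_i(y)}$.

We use the standard dilation (see \cite{Ly}). The process $\Phi$ is the restriction to $\X$ of the process on $\X\sqcup\{1,\dots,M\}$ whose kernel $K'$ projects onto the span of the orthonormal vectors $\sqrt{\lambda_i}\,\varphi_i\oplus\sqrt{1-\lambda_i}\,\1_{\{i\}}$. Extend all test functions by zero. Lemmas \ref{thouless} and \ref{ibp} hold with $M$ tensor factors, and contain no constant depending on $M$. All sites of all diagrams lie in $\X$. The proof of Lemma \ref{diagram} uses only $\norm{K'}\le1$ and
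\[
\int_\X\norm{K'(\cdot,x)}_2^2\,dx=\int_\X K(x,x)\,dx=N .
\]
So Lemmas \ref{diagram} and \ref{key} hold with this $N$, and the proof above applies without change.

\section{Proof of Theorem \ref{BE}}

We may assume that $|f|\le1$ and, by approximation as in Section \ref{pf2}, that $f$ is a step function. Write $\Var(Lf)=v^2N^{2k-1}$. We must show that the Kolmogorov distance $\Delta$ between $F=(Lf-\E Lf)/(vN^{k-1/2})$ and $\xi$ is at most $Cv^{-3}N^{-1/2}$.

By \eqref{decomp},
\begin{equation}\label{vF}
vF=\sum_{r=1}^kN^{-(r-1)/2}W_r(f_r),\qquad f_r=\binom krN^{r-k}T_{k-r}f,
\end{equation}
and $|f_r|\le2^k$ by Hadamard's inequality. Lemma \ref{L2} shows that $v\le C$ and $v^2=\Sigma(f_1,f_1)+O(N^{-1/2})$. By \eqref{grad} and Lemma \ref{key}(1), the variable $v\sqrt N\,\nabla_xF-f_1(x)$ has $L^4$ norm $O(N^{-1/2})$, uniformly in $x$. Hence
\[
\norm{\Gamma(F,F)-1}_2\le Cv^{-2}N^{-1/2}.
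\]
Lemma \ref{key} and \eqref{vF} also give
\[
\norm{\cN F\Omega-F\Omega}\le Cv^{-1}N^{-1/2},\qquad\norm{R(F,F)}\le Cv^{-2}N^{-1/2}.
\]
Finally, each point belongs to at most $kN^{k-1}$ tuples, so $|\delta_jF|\le\ep:=k/(v\sqrt N)$. If $\ep>1$ the theorem is trivial, so we assume $\ep\le1$.

We use a smoothing argument in the style of Bolthausen \cite{Bo}. Let $\eta=\ep+4N\ep^3$ and $z\in\mathbb R$. Let $h$ equal $1$ on $(-\infty,z]$, equal $0$ on $[z+\eta,\infty)$, and be linear in between. The bounded solution of Stein's equation $\psi'(x)-x\psi(x)=h(x)-\E h(\xi)$ satisfies $|\psi|,|\psi'|\le2$, by \cite[Lemma 2.4]{CGS}. Differentiating the equation gives, almost everywhere,
\[
|\psi''(x)|\le2(1+|x|)+\eta^{-1}\1[z\le x\le z+\eta].
\]
Lemma \ref{ibp} and the bounds above yield
\begin{equation}\label{stein}
|\E h(F)-\E h(\xi)|\le Cv^{-2}N^{-1/2}+\sum_j\big|\big\langle\rho_j\Omega,Q_j[(\delta_jF)\Omega]\big\rangle\big| .
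\end{equation}

Put $F^{(j)}=F-\delta_jF$. By Taylor's formula, $|\rho_j|\le\ep^2\omega_j$, where
\[
\omega_j=4+2|F^{(j)}|+\eta^{-1}\1\big[z-\ep\le F^{(j)}\le z+\eta+\ep\big].
\]
The weight $\omega_j$ does not depend on $x_j$, so it commutes with $Q_j$. Therefore
\[
\big|\big\langle\rho_j\Omega,Q_j[(\delta_jF)\Omega]\big\rangle\big|\le\big\|\omega_j^{-1/2}\rho_j\Omega\big\|\,\big\|\omega_j^{1/2}(\delta_jF)\Omega\big\|\le\ep^3\,\E\omega_j .
\]
Since $\eta\ge\ep$,
\[
\E\omega_j\le C+\eta^{-1}\,\P(z-2\ep\le F\le z+\eta+2\ep)\le C+2\Delta/\eta .
\]
The distance $\Delta$ is at most $\eta$ plus the supremum over $z$ of the left side of \eqref{stein}. Thus
\[
\Delta\le\eta+Cv^{-2}N^{-1/2}+CN\ep^3+\frac{2N\ep^3}\eta\,\Delta .
\]
The last term is at most $\Delta/2$, by the choice of $\eta$. Since $N\ep^3=k^3v^{-3}N^{-1/2}$ and $v\le C$, we obtain $\Delta\le Cv^{-3}N^{-1/2}$. \qed

\end{document}
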